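\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newenvironment{restated}[1]{\par\medskip\noindent\textbf{#1 (restated).}\itshape}{\par\medskip}
\newenvironment{algo}[2]{\par\bigskip\noindent\textbf{Algorithm #1:} {\itshape #2}%
  \begin{enumerate}[leftmargin=1.8em,label=\texttt{\arabic*},itemsep=2pt]}{\end{enumerate}}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\rd}[1]{\left\lfloor #1\right\rfloor_2}
\newcommand{\Evaluate}{\textnormal{\texttt{Evaluate}}}
\newcommand{\Precise}{\textnormal{\texttt{PreciseCount}}}

\title{The optimal number of independence queries\\ for approximate edge counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

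\begin{document}
\maketitle

\begin{abstract}
Dell and Lapinskas (STOC 2018) obtained fine-grained reductions from approximate counting to decision by showing that the edges of an $n$-vertex bipartite graph can be counted to within a factor of $1\pm\eps$ using $O(\eps^{-2}\log^5 n\log\log n)$ independence queries and $\eps^{-2}n\log^{O(1)}n$ adjacency queries. We give an algorithm which makes $O(\eps^{-2}\log n)$ independence queries, makes no adjacency queries, and runs in time $O(\eps^{-2}n\log n)$. We then determine the optimal number of independence queries up to a constant factor, for all $n$ and all $\eps\le 1/2$. It is
\[
 \Theta\left(\min\left\{n^2,\ \frac{\log n}{\eps^2},\ \frac{\log^2 n}{\eps^2\log^2(1/\eps)}\right\}\right).
\]
The same formula holds for general graphs under the bipartite independent set queries of Beame et al.\ (ITCS 2018). For $k$-uniform hypergraphs with a colourful independence oracle and constant $k$ and $\eps$, we show that the optimal number of queries is $\Theta(\log^{k-1}n)$. The exponent was previously known only to lie between $k-3$ and $3k+5$.
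\end{abstract}

\section{Introduction}\label{sec:intro}

An algorithm that estimates the number of solutions to a problem, with a multiplicative guarantee, can also tell whether there are any. In many settings there is a converse. Call $x$ an \emph{$\eps$-approximation} to $m$ if $|x-m|\le\eps m$. By work of Stockmeyer~\cite{Stockmeyer}, an NP-oracle suffices to compute $\eps$-approximations to every function in \#P in randomised polynomial time.

In fine-grained complexity a polynomial overhead is too much, and we must ask how many calls to the decision algorithm are really needed. Dell and Lapinskas~\cite{DL} showed that polylogarithmically many calls suffice for Orthogonal Vectors (OV), 3SUM and Negative-Weight Triangle (NWT). They derived all three reductions from one theorem on counting the edges of a bipartite graph that is accessible only through oracles. In this paper we find the optimal number of oracle calls in that theorem. We state the result in Section~\ref{sec:intro-bip}, its consequences for the three problems in Section~\ref{sec:intro-P}, and an extension to hypergraphs in Section~\ref{sec:intro-hyp}.

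\subsection{Approximately Counting Edges in Bipartite Graphs}\label{sec:intro-bip}

An algorithm is given the vertex classes $U$ and $V$ of a bipartite graph $G$, but not its edges. An \emph{independence query} asks whether a given subset of $U\cup V$ spans an edge, and an \emph{adjacency query} asks whether a given pair is an edge. A closely related model for general graphs is due to Beame et al.~\cite{BHRRS}: a \emph{bipartite independent set (BIS) query} asks whether there is an edge between two given disjoint vertex sets. We say an algorithm \emph{$\eps$-approximates} the number of edges $e(G)$ if, on every input, it outputs an $\eps$-approximation with probability at least $2/3$. Our main result is the following.

\newcommand{\statemain}{Let $n\ge2$ and $0<\eps\le 1/2$. The least worst-case number of independence queries with which a randomised algorithm can $\eps$-approximate the number of edges of an $n$-vertex bipartite graph is
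\[
 \Theta\left(\min\left\{n^2,\ \frac{\log n}{\eps^2},\ \frac{\log^2 n}{\eps^2\log^2(1/\eps)}\right\}\right).
\]
The same holds for BIS queries to general $n$-vertex graphs.}
\begin{thm}\label{thm:main}\statemain\end{thm}

Thus the answer is $\Theta(\eps^{-2}\log n)$ as long as $\eps\ge e^{-\sqrt{\log n}}$. Below this threshold the logarithmic factor starts to shrink, and it disappears when $\eps$ is polynomially small. The algorithm behind the middle term is also fast.

\newcommand{\statealgo}{There is a randomised algorithm which, given a rational $0<\eps<1$, $\eps$-approximates the number of edges of an $n$-vertex bipartite graph in time $O(\eps^{-2}n\log n)$, using $O(\eps^{-2}\log n)$ independence queries and no adjacency queries.}
\begin{thm}\label{thm:algo}\statealgo\end{thm}

For comparison, the algorithm of~\cite[Theorem~1]{DL} makes $O(\eps^{-2}\log^5n\log\log n)$ independence queries, and its running time and number of adjacency queries are $O(\eps^{-2}n\log^4n\log\log n)$. Adjacency queries are cheap in applications, so one might hope to trade them for independence queries. Our lower bound rules this out, even if we allow polynomially more of them than are used in~\cite{DL}.

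\newcommand{\statelower}{Let $n$ be sufficiently large and let $n^{-1/30}\le\eps\le1/2$. Every randomised algorithm that $\eps$-approximates the number of edges of an $n$-vertex bipartite graph with at most $n^{5/4}$ adjacency queries must make
$\Omega\big(\eps^{-2}\min\{\log n,\ \log^2n/\log^2(1/\eps)\}\big)$
independence queries in the worst case.}
\begin{thm}\label{thm:lower}\statelower\end{thm}

There have been several other algorithms for the problem. Independently of~\cite{DL}, Beame et al.~\cite{BHRRS} gave one with $\eps^{-4}\log^{O(1)}n$ BIS queries. Dell, Lapinskas and Meeks~\cite{DLM22} achieved $\eps^{-2}\log^{O(1)}n$, and Bhattacharya, Bishnu, Ghosh and Mishra~\cite{BBGM} achieved $O(\eps^{-2}\log^{11}n)$. (The latter algorithm has polynomially small failure probability, which would cost us one more factor of $\log n$.) Addanki, McGregor and Musco~\cite{AMM} use $O(\eps^{-5}\log^5n\,(\log\log n)^6)$ BIS queries; their queries are non-adaptive, whereas ours are adaptive. To our knowledge the exponent~$5$ had not been improved; see~\cite{CDGM2} for a recent account. Chanda, Das, Ghosh and Mishra~\cite{CDGM1} need $O(\eps^{-2}\log^2m\log\log m)$ queries for graphs with $m$ edges, but their oracle is stronger: it returns a uniformly random edge inside the queried set.

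\subsection{Corollaries for Problems in P}\label{sec:intro-P}

In OV, the witnesses are the orthogonal pairs from two lists of zero-one vectors. In 3SUM, they are the triples $(a,b,c)$ with $a+b=c$ from three sets of integers. In NWT, they are the triangles of negative total weight in an edge-weighted tripartite graph. Write $n$ for the number of vectors, integers or vertices. For each problem, the reduction of~\cite{DL} from approximate counting to decision has overhead $O(\eps^{-2}\log^6n\log\log n)$. Theorem~\ref{thm:algo} removes five of the six logarithms.

\newcommand{\stateapps}{Suppose that OV, 3SUM or NWT has a bounded-error algorithm with running time $T$, where $T$ is non-decreasing and at least linear in the size of the input. Then the number of witnesses can be $\eps$-approximated in time $T\cdot O\big(\eps^{-2}\log n\cdot\log(\eps^{-1}\log n)\big)$. If the decision algorithm is deterministic, then time $T\cdot O(\eps^{-2}\log n)$ suffices.}
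\begin{cor}\label{cor:apps}\stateapps\end{cor}

\subsection{Our results for hypergraphs}\label{sec:intro-hyp}

Witnesses with $k$ components form the edges of a $k$-uniform hypergraph. A \emph{colourful query} specifies $k$ disjoint vertex sets and asks whether some edge meets all of them; for $k=2$ this is a BIS query. Dell, Lapinskas and Meeks~\cite{DLM22} showed that $\eps^{-2}\log^{O(k)}n$ colourful queries suffice for fixed $k$, and the best previous bound is $O(\eps^{-2}\log^{3k+5}n)$~\cite{BBGM}. In the other direction, they later proved that $\Omega((\log n/\log\log n)^{k-3})$ queries are needed for $\eps=1/2$~\cite{DLM24}. We determine the dependence on $n$.

\newcommand{\statehyp}{Fix $k\ge2$, let $n\ge k$, and let $n^{-k/2}\le\eps\le1/2$. To $\eps$-approximate the number of edges of an $n$-vertex $k$-uniform hypergraph, $O(\eps^{-2}\log^{k-1}n)$ colourful queries are sufficient and $\Omega\big(\eps^{-2}(\log n/\log(1/\eps))^{k-1}\big)$ are necessary.}
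\begin{thm}\label{thm:hyp}\statehyp\end{thm}

For constant $\eps$ the two bounds match. For $k\ge3$ and $\eps\to0$ they differ by a factor of $\log^{k-1}(1/\eps)$, and we leave this gap open. We have not tried to optimise the dependence on $k$.

\subsection{Techniques}\label{sec:techniques}

\paragraph{The general algorithm.}
In Section~\ref{sec:estimator} we construct an unbiased estimator for $e(G)$ with standard deviation $O(e(G))$. The size of a set can be estimated from the least of independent exponential labels on its elements, as in Cohen~\cite{Cohen}. A sum can similarly be estimated from its largest terms after random rescaling, as in precision sampling~\cite{AKO}. We use labels on one vertex class to estimate every degree in the other, and labels on the other class to estimate the sum of these estimates. The result is determined by $O(1)$ vertices, which we find by branch and bound. As in~\cite{BHRRS,AMM}, we search at every sampling rate, and as in~\cite{AMM}, we bound the degree of a vertex by the neighbourhood size of a random group containing it. Because all tests share the same labels, the search evaluates the estimator exactly, and no test needs to be repeated for the sake of a union bound.

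\paragraph{High precision.}
In Section~\ref{sec:precise}, $\eps$ is so small that $\eps^{-1.9}\log^{O(1)}n$ queries are negligible. We approximate $e(G)$ by a signed combination of the edge counts of $W=O(\log n/\log(1/\eps))$ small random subgraphs. The signs are those of the combination technique for sparse grids~\cite{GSZ,HNT}, and they cancel the variance caused by vertices of high degree. In each small subgraph we can afford to split off the high-degree vertices, in the spirit of~\cite{DL}. Each resulting piece has an unbiased estimator that costs $O(1)$ queries, obtained by the random truncation method of McLeish~\cite{McLeish} and Rhee and Glynn~\cite{RG}. We then take $O(\eps^{-2}W^2)$ samples.

\paragraph{Lower bounds.}
The idea of hiding a complete multipartite graph of random shape in a sparse random hypergraph comes from~\cite{DLM24}. In Section~\ref{sec:lower} we hide many small ones, and ask the algorithm to detect a change in their number by a factor of $1+\Theta(\eps)$. In the bipartite case the algorithm has two sources of information. It can measure the rate at which it finds edges, but a typical query is sensitive to only an $O(1/W)$ fraction of the shapes, so this takes $\Omega(\eps^{-2}W^2)$ queries. Alternatively it can find two edges of the same hidden biclique. Using the fact that each query returns only one bit, we show that this happens just $O(1/\log n)$ times per query on average, so this takes $\Omega(\eps^{-2}\log n)$ queries.

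\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Let $[n]=\{1,\dots,n\}$. Logarithms written $\log$ are natural, and those written $\lg$ are binary. A \emph{power of two} is a number $2^j$ with $j\in\mathbb Z$. For $x>0$, let $\rd{x}$ be the largest power of two not exceeding $x$, and let $\rd0=0$. We write $\|X\|_p=(\E|X|^p)^{1/p}$. The integer $k\ge2$ is fixed, and implicit constants may depend on $k$ and on the order of any moment under discussion. We assume throughout that $n$ is sufficiently large, since for bounded $n$ the complexities in Theorems~\ref{thm:main} and~\ref{thm:hyp} are $\Theta(1)$. Running times refer to a word-RAM with $\Theta(\log n)$-bit words.

We identify a $k$-partite hypergraph with classes $V_1,\dots,V_k$ with its edge set, a subset of $V_1\times\dots\times V_k$. A \emph{box} is a set $A_1\times\dots\times A_k$ with $A_i\subseteq V_i$, and a \emph{box query} asks whether a box contains an edge. For $k=2$, box queries are the same as independence queries. Every box query is a colourful query, and a colourful query to a $k$-partite hypergraph can be answered with $k!$ box queries. It therefore suffices to prove upper bounds for colourful queries to general hypergraphs, and lower bounds for box queries.

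Let $h=\lceil\lg n\rceil$. To give a set of vertices \emph{random names} is to choose a uniformly random injection from it to $\{0,1\}^h$. The names of two distinct vertices then agree in their first $t$ bits with probability at most $2^{-t}$. For disjoint vertex sets $A,B$ in a graph, $e(A,B)$ is the number of edges between them. These edges can be listed with $O(1+e(A,B)\log n)$ queries, by halving both sets and recursing on those of the four pairs of halves that span an edge.

\subsection{Probability theory}

The following Chernoff bound is a consequence of~\cite[Theorem~2.1]{JLR}.

\begin{lem}\label{lem:chernoff}
If $X$ is binomial and $\E X\le\mu$, then $\pr(|X-\E X|\ge\mu/2)\le2e^{-\mu/12}$.\qed
\end{lem}

\begin{lem}\label{lem:moments}
Let $Y$ be a sum of independent non-negative random variables $Y_u$, and let $q$ be a positive integer. If $\sum_u\E Y_u^r\le\lambda$ for all $r\in[q]$, then $\E Y^q\le q^q(\lambda+\lambda^q)$.
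\end{lem}
\begin{proof}
Expand $Y^q$ and group the terms according to which of the $q$ indices coincide. There are at most $q^q$ groups, and a group with $b$ distinct indices has expectation at most $\lambda^b$.
\end{proof}

We write $\KL$ for Kullback--Leibler divergence; see~\cite{CT}. It does not increase when a function is applied to both random variables. By the chain rule, the divergence between two laws of a sequence of observations is the expected sum, under the first law, of the divergences between the conditional laws of each observation given the earlier ones. By Pinsker's inequality, if the probabilities of some event under two laws differ by at least $1/5$, then their divergence is at least $2/25$. Finally, the inequality $\log x\le x-1$ gives
\begin{equation}\label{eq:kl}
 \KL\big(\mathrm{Poisson}(a)\,\|\,\mathrm{Poisson}(b)\big)\le\frac{(a-b)^2}{b},\qquad
 \KL\big(\mathrm{Bernoulli}(a)\,\|\,\mathrm{Bernoulli}(b)\big)\le\frac{(a-b)^2}{b(1-b)}.
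\end{equation}

A \emph{Poisson sample} from a finite weighted set contains an independent Poisson number of copies of each element, with mean equal to its weight. The number of copies drawn from any given subset is Poisson, with mean equal to the weight of the subset. Conditioned on this number, and listed in random order, these copies are independent with law proportional to weight.

\section{An Unbiased Estimator for the Number of Edges}\label{sec:estimator}

In this section we prove Theorem~\ref{thm:algo} and the upper bound of Theorem~\ref{thm:hyp}. The reader interested only in graphs may take $k=2$. Fix disjoint classes $V_1,\dots,V_k$ with at most $n$ vertices in total.

\subsection{The estimator}

An \emph{$\ell$-graph} is a set $H\subseteq V_1\times\dots\times V_\ell$; in particular, a $0$-graph has zero edges or one. For $\ell\ge1$ and $A\subseteq V_\ell$, the \emph{link} of $A$ is the $(\ell-1)$-graph
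\[
 H_A=\{f:(f,u)\in H\text{ for some }u\in A\}.
\]
We write $H_u=H_{\{u\}}$ and $d(u)=e(H_u)$. Then $e(H_A)\le\sum_{u\in A}d(u)$, and a box query to $H_A$ is a single box query to $H$.

Let $s=4^k$. For each class $V_\ell$, choose $\omega_\ell$ uniformly from $(1/2,1]$, and for all $i\in[s]$ and $u\in V_\ell$, choose an exponential variable $X_{i,u}$ with mean~$1$. All choices are independent. The \emph{labels} of $u$ are the numbers
\[
 \xi_i(u)=\rd{\frac1{\omega_\ell X_{i,u}}},\qquad\text{which satisfy}\qquad\pr(\xi_i(u)\ge y\mid\omega_\ell)\le2/y\quad\text{for all }y>0.
\]

\begin{defn}\label{def:phi}
For a $0$-graph $H$, let $\Phi(H)=e(H)$. For an $\ell$-graph $H$ with $\ell\ge1$, let
\[
 \Psi_i(H)=\max_{u\in V_\ell}\ \xi_i(u)\,\Phi(H_u)\qquad\text{and}\qquad\Phi(H)=\min_{i\in[s]}\Psi_i(H),
\]
where an empty maximum is zero.
\end{defn}

By induction, $\Phi(H)$ is zero if $H$ is empty and a power of two otherwise. Moreover, for every choice of labels, $\Phi$ is monotone: $H\subseteq H'$ implies $\Phi(H)\le\Phi(H')$.

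Let $M$ be the maximum of $s$ independent exponential variables with mean~$1$. All positive moments of $M$ are finite, and since $\pr(M\le x)\le x^s$, we have $\E M^{-p}<\infty$ for $0<p<s$. Let
\[
 \kappa=\E(1/M)=\int_0^\infty\frac{(1-e^{-x})^s}{x^2}\,dx=\sum_{i=1}^s(-1)^i\binom si\, i\log i.
\]

\begin{lem}\label{lem:phi}
Let $H$ be an $\ell$-graph with $m\ge1$ edges. Then:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $\E\,\Phi(H)=\kappa^\ell m$;
\item $\|\Phi(H)\|_p=O(m)$ for every fixed $1\le p<s$;
\item $\|1/\Phi(H)\|_p=O(1/m)$ for every fixed $p\ge1$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $\ell$, the case $\ell=0$ being trivial. Condition on the labels in $V_1,\dots,V_{\ell-1}$, and let $S=\sum_u\Phi(H_u)$, where $u$ ranges over the vertices of $V_\ell$ with $d(u)>0$. The $s$ variables $\min_uX_{i,u}/\Phi(H_u)$ are independent and exponential with rate $S$. The map $\rd{\cdot}$ commutes with maxima, minima, and multiplication by powers of two. Hence $\Phi(H)$ has the same law as
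\[
 \rd{\frac{S}{\omega_\ell M}}\in\left[\frac S{2M},\frac{2S}M\right],
\]
where $S$, $\omega_\ell$ and $M$ are independent.

For $1\le x<2$, the variable $\rd{x/\omega_\ell}$ equals $2$ with probability $x-1$ and equals $1$ otherwise, so its mean is $x$. By scaling, its mean is $x$ for all $x>0$. Thus $\E\,\Phi(H)=\kappa\,\E S$, and (i) follows by induction. Minkowski's inequality gives $\|S\|_p\le\sum_u\|\Phi(H_u)\|_p=O(m)$, which implies (ii). Finally, convexity of $x\mapsto x^{-p}$ gives
\[
 \Big(\frac Sm\Big)^{-p}\le\sum_u\frac{d(u)}m\Big(\frac{\Phi(H_u)}{d(u)}\Big)^{-p}.
\]
The right-hand side has expectation $O(1)$ by induction, which implies (iii).
\end{proof}

\subsection{Evaluating the estimator}

Let $\Lambda=\lceil(k+2)\lg n\rceil$, and call a label \emph{tame} if it lies in $[2^{-\Lambda},2^\Lambda]$. All labels are tame with probability $1-O(n^{-k-1})$. Give each class random names, independently of each other and of the labels. The labels and names stay the same throughout the following recursion.

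Fix an $\ell$-graph $H$ with $\ell\ge2$ and an index $i\in[s]$. A \emph{node} is a pair $(j,z)$, where $j$ is an integer with $|j|\le\Lambda$ and $z$ is a binary string of length at most $h$. It is a \emph{root} if $z$ is empty and a \emph{leaf} if $|z|=h$. The \emph{children} of a non-leaf $(j,z)$ are $(j,z0)$ and $(j,z1)$. Let
\[
 A_{j,z}=\{u\in V_\ell:\ \xi_i(u)\ge2^j\text{ and the name of $u$ begins with }z\},
\]
and write $A_j$ for this set when $z$ is empty. The \emph{priority} of $(j,z)$ is $\pi(j,z)=2^j\,\Phi(H_{A_{j,z}})$.

\begin{algo}{\Evaluate$(H)$}{Given box query access to an $\ell$-graph $H$ with $\ell\ge2$, and tame labels, this algorithm returns $\Phi(H)$. It computes $\Psi_i(H)$ for each $i\in[s]$ as follows, and returns the minimum.}
\item\label{ev:roots} \emph{(Roots)} Compute the priority of every root, and let $\tau$ be the largest. If $\tau=0$, then $\Psi_i(H)=0$.
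\item\label{ev:search} \emph{(Search)} Visit every root of priority at least $\tau$. On visiting a non-leaf, test whether each of its children has priority at least $\tau$, and visit those that do.
\item \emph{(Stop or lower the threshold)} If a leaf was visited, then $\Psi_i(H)=\tau$. Otherwise halve $\tau$ and go back to Step~\ref{ev:search}.
\end{algo}

If $\ell>2$, we compute priorities by calling \Evaluate{} on links. If $\ell=2$, we instead use the identity
\[
 \Phi(H_A)=\min_{i'\in[s]}\ \max\{\xi_{i'}(v):v\in V_1\text{ has a neighbour in }A\}.
\]
A single query tells us whether one of these maxima is at least a given number $y$: we ask whether there is an edge between $\{v:\xi_{i'}(v)\ge y\}$ and $A$. So each test in Step~\ref{ev:search} takes $s$ queries. For Step~\ref{ev:roots}, fix $i'$. The maximum for $A=A_j$ is non-increasing in $j$, and it has only $2\Lambda+2$ possible values including zero. We process $j$ in increasing order while moving a pointer down the list of possible values. Each query either settles the current $j$ or moves the pointer, so Step~\ref{ev:roots} takes $O(\log n)$ queries in total.

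Let $C(H)$ be the number of queries made by \Evaluate$(H)$, where we set $C(H)=0$ if some label in $V_1,\dots,V_\ell$ is not tame. In the end we only need the mean of $C(H)$. However, the cost of a recursive call is correlated with the event that the call is made, so the induction requires higher moments.

\begin{lem}\label{lem:evaluate}
\Evaluate{} is correct. For $2\le\ell\le k$ and $p=4^{k-\ell}$, every $\ell$-graph $H$ satisfies $\|C(H)\|_p=O(\log^{\ell-1}n)$.
\end{lem}
\begin{proof}
We use induction on $\ell$. Fix $i\in[s]$. Every priority is zero or a power of two. Since $\Phi$ is monotone, no node has higher priority than its parent, so Step~\ref{ev:search} visits exactly the nodes of priority at least $\tau$. At a leaf, $A_{j,z}$ has at most one element, so the largest priority of a leaf is $\Psi_i(H)$. This proves correctness. It also shows that Step~\ref{ev:search} is only run with $\tau\ge\Psi_i(H)\ge\Phi(H)$.

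We now bound the cost for this value of $i$. Let $q=2p$, and note that $4q<s$. Call $\omega_\ell$ and the labels and names of $V_\ell$ the \emph{outer} randomness. Let $c_{j,z}$ be the cost of testing $(j,z)$, which is $s$ if $\ell=2$ and $C(H_{A_{j,z}})$ otherwise. Conditioned on the outer randomness, each link $H_{A_{j,z}}$ is fixed, and so by induction
\begin{equation}\label{eq:test}
 \|c_{j,z}\|_{2q}=O(\log^{\ell-2}n).
\end{equation}
Thus the cost of Step~\ref{ev:roots} has $p$-norm $O(\log^{\ell-1}n)$ if $\ell>2$, and we have already seen that this holds if $\ell=2$. If $H$ is empty we are done, so let $m=e(H)\ge1$.

Fix a power of two $\tau$, and let $\lambda=m/\tau$. Running Step~\ref{ev:search} with threshold $\tau$ costs at most
\[
 K(\tau)=\sum_{j}\sum_{|z|<h}\mathbf 1[\pi(j,z)\ge\tau]\,(c_{j,z0}+c_{j,z1}).
\]
We claim that
\begin{equation}\label{eq:round}
 \|K(\tau)\|_q=O\big((\lambda^{1/q}+\lambda^2)\log^{\ell-1}n\big).
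\end{equation}
Let $x_j(u)=\min\{1,2^jd(u)/\tau\}$ and $Y_{j,z}=\sum_{u\in A_{j,z}}x_j(u)$. Conditioned on the outer randomness, we have $\pr(\pi(j,z)\ge\tau)=O(Y_{j,z}^{4q})$. Indeed, this is trivial if $Y_{j,z}\ge1$. Otherwise $2^je(H_{A_{j,z}})/\tau\le Y_{j,z}$, and it follows from Lemma~\ref{lem:phi}(ii) and Markov's inequality. By~\eqref{eq:test} and the inequalities of Minkowski and Cauchy--Schwarz, the conditional $q$-norm of $K(\tau)$ is therefore $O(\Sigma\log^{\ell-2}n)$, where $\Sigma=\sum_j\sum_{|z|<h}Y_{j,z}^2$. It remains to bound $\|\Sigma\|_q$.

For this we condition on $\omega_\ell$, which makes the labels of $V_\ell$ independent. Let $t(u,u')$ be the number of common prefixes of the names of $u$ and $u'$. Expanding the squares gives
\[
 \Sigma=h\sum_{u}D_u+\sum_j\sum_{\substack{u,u'\in A_j\\u\ne u'}}x_j(u)x_j(u')\,t(u,u'),
 \qquad\text{where }D_u=\sum_{j:\,u\in A_j}x_j(u)^2.
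\]
Consider the first term, and put $y_u=\xi_i(u)d(u)/\tau$. Then $D_u=O(y_u^2)$ if $y_u\le1$, and $D_u=O(1+\log y_u)$ otherwise. Since $\pr(y_u\ge2^a)\le2^{1-a}d(u)/\tau$, for each $r\in[q]$ we obtain
\[
 \E D_u^r=O\Big(\frac{d(u)}\tau\Big)\cdot\Big(\sum_{a<0}2^{(2r-1)a}+\sum_{a\ge0}(1+a)^r2^{-a}\Big)=O\Big(\frac{d(u)}\tau\Big).
\]
By Lemma~\ref{lem:moments}, $\|\sum_uD_u\|_q=O(\lambda^{1/q}+\lambda)$.

Now consider the second term, and fix $j$. We have $\pr(t(u,u')>a)\le2^{-a}$, so $\|t(u,u')\|_q=O(1)$. The names are independent of the labels. So by Minkowski's inequality conditioned on the labels, the inner sum has $q$-norm $O(\|Y_j^2\|_q)$, where $Y_j=\sum_{u\in A_j}x_j(u)$. This is a sum of independent variables in $[0,1]$ with total mean at most $\sum_u2^{1-j}\cdot2^jd(u)/\tau=2\lambda$. Lemma~\ref{lem:moments}, applied to its $2q$-th moment, gives $\|Y_j^2\|_q=O(\lambda^{1/q}+\lambda^2)$. There are $O(\log n)$ values of $j$, so $\|\Sigma\|_q=O((\lambda^{1/q}+\lambda^2)\log n)$. This proves~\eqref{eq:round}.

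Finally, Lemma~\ref{lem:phi}(iii) gives $\pr(\Phi(H)\le\tau)=O(\min\{1,\lambda^{-3q}\})$. By Cauchy--Schwarz, the total cost of Step~\ref{ev:search} has $p$-norm at most
\[
 \sum_\tau\pr(\Phi(H)\le\tau)^{1/q}\,\|K(\tau)\|_q
 =O(\log^{\ell-1}n)\cdot\sum_\tau\min\{(m/\tau)^{1/q},\ \tau/m\}=O(\log^{\ell-1}n),
\]
where the sums range over all powers of two.
\end{proof}

\subsection{The Overall Algorithm}

\begin{lem}\label{lem:upper}
For all $0<\eps<1$, an $\eps$-approximation to the number of edges of an $n$-vertex $k$-uniform hypergraph can be found with probability at least $9/10$ using $O(\eps^{-2}\log^{k-1}n)$ colourful queries.
\end{lem}
\begin{proof}
If $\eps<n^{-k/2}$, query every $k$-set of vertices. Otherwise, let $m$ be the number of edges. Assign each vertex independently to a uniformly random class among $V_1,\dots,V_k$, and let $H$ be the $k$-graph of edges meeting every class. Then $e(H)\le m$ and $\E\,e(H)=mk!/k^k$. By Lemma~\ref{lem:phi}, the variable $k^k\Phi(H)/(k!\,\kappa^k)$ has mean $m$ and second moment $O(m^2)$. By Chebyshev's inequality, the average of $O(\eps^{-2})$ independent copies of it is an $(\eps/2)$-approximation to $m$ with probability at least $0.99$.

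We compute these copies with \Evaluate. There are $O(n^k)$ of them, so all labels are tame with probability $1-O(1/n)$; if they are not, we abort. By Lemma~\ref{lem:evaluate}, the expected number of queries is $O(\eps^{-2}\log^{k-1}n)$. We also abort on exceeding $100$ times this bound, which happens with probability at most $0.01$.
\end{proof}

\begin{restated}{Theorem~\ref{thm:algo}} \statealgo\end{restated}
\begin{proof}
Apply Lemma~\ref{lem:upper} with $k=2$. If $\eps<1/n$, exhaustive search takes time $O(\eps^{-2})$, so suppose $\eps\ge1/n$. To sample the labels, we choose $\omega_\ell$ to $O(\log n)$ bits and tabulate $\pr(\xi_i(u)<2^j\mid\omega_\ell)=\exp(-2^{-j}/\omega_\ell)$ for $|j|\le\Lambda+1$, again to $O(\log n)$ bits. With a suitable implicit constant, this changes the joint law of all labels by $O(1/n)$ in total variation. Likewise, $O(\log n)$ bits of $\kappa$ suffice. Each label and name then takes $O(\log n)$ time to sample, and each query of \Evaluate{} takes $O(n)$ time to prepare. The remaining work is polylogarithmic for each copy, so the total time is $O(\eps^{-2}n\log n)$.
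\end{proof}

\section{Counting with High Precision}\label{sec:precise}

In this section we work with graphs and BIS queries, and obtain the third term of Theorem~\ref{thm:main}. We will use the following consequence of Lemma~\ref{lem:upper}. For a graph with $m$ edges, a \emph{rough count} is a number in $[m,2m]$. By rescaling the median of $O(\log n)$ runs with error $1/3$, we can find one with probability $1-O(n^{-4})$ using $O(\log^2n)$ queries. This applies both to the input graph and to the bipartite graph between any two disjoint vertex sets.

\subsection{Balanced pieces}

\begin{defn}\label{def:piece}
A \emph{balanced piece} is a tuple $(A,B,a,b)$, where $A$ and $B$ are disjoint vertex sets and $a,b\ge1$ are reals, such that $e(A,B)\le ab$, each vertex of $A$ has at most $b$ neighbours in $B$, and each vertex of $B$ has at most $a$ neighbours in $A$. Its \emph{edges} are those between $A$ and $B$, and its \emph{capacity} is $ab$.
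\end{defn}

\begin{lem}\label{lem:unit}
Given a balanced piece $(A,B,a,b)$, we can sample a random variable with mean $e(A,B)/(ab)$ and second moment $O(1)$ using $O(1)$ queries in expectation.
\end{lem}
\begin{proof}
Form $A'\subseteq A$ and $B'\subseteq B$ by keeping vertices independently with probabilities $1/a$ and $1/b$ respectively. Let $Z=e(A',B')$, so that $\E Z=e(A,B)/(ab)\le1$. Condition on the survival of one or two given edges; this fixes at most two vertices on each side. The expected numbers of surviving edges with two, one and no fixed endpoints are then at most $4$, $4$ and $1$. Hence $\E Z^3\le9^2$.

Give $A'$ and $B'$ random names. For $0\le t\le h$, partition each of them according to the first $t$ bits of the names, and let $Z_t$ be the number of pairs of parts that span an edge. Then $Z_0\le1$ and $Z_0\le Z_1\le\dots\le Z_h=Z$. By refining only the pairs that span an edge, we can compute $Z_0,\dots,Z_t$ with at most $1+4tZ$ queries. Two distinct edges lie in the same pair of parts with probability at most $2^{-t}$, so $\E(Z-Z_t\mid A',B')\le2^{-t}Z^2$. It follows that
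\[
 \E(Z_{t+1}-Z_t)^2\le\E\big(Z(Z-Z_t)\big)\le81\cdot2^{-t}.
\]
Independently choose $T\in\{0,\dots,h\}$ with $\pr(T\ge t)=(3/4)^t$ for all $t\le h$, and output
\[
 Z_0+\sum_{t=1}^h\mathbf 1[T\ge t]\,(4/3)^t(Z_t-Z_{t-1}).
\]
The mean of this variable is $\E Z_h=\E Z$. Its $2$-norm is at most $1+\sum_{t\ge1}(4/3)^{t/2}\cdot9\cdot2^{-(t-1)/2}=O(1)$. The expected number of queries is at most $1+4\,\E T\,\E Z\le13$.
\end{proof}

\begin{lem}\label{lem:pieces}
Given disjoint sets $A$ and $B$ with $m=e(A,B)$, we can partition the edges between them into balanced pieces of total capacity at most $24m$, with probability $1-O(n^{-4})$. The expected number of queries is $O((1+\sqrt m)\log^2n)$.
\end{lem}
\begin{proof}
One query detects the case $m=0$. Otherwise, use a rough count to obtain $D\ge1$ with $m\le D^2\le2m$. Let $p=\min\{1,60\log n/D\}$, and write $d(u)$ for degrees in the bipartite graph between $A$ and $B$. Form $B'\subseteq B$ by keeping vertices independently with probability $p$, and list all edges between $A$ and $B'$. For $u\in A$, let $\tilde d(u)$ be $1/p$ times its number of neighbours in $B'$. Define $\tilde d$ on $B$ symmetrically. The expected cost is $O(1+pm\log n)=O(\sqrt m\log^2n)$. If the rough count is wrong, the cost is still $O(n^2\log n)$, so this event contributes $O(1)$ to the expectation.

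By Lemma~\ref{lem:chernoff}, with probability $1-O(n^{-4})$ every vertex satisfies $|\tilde d(u)-d(u)|\le\frac12\max\{d(u),D\}$. Suppose this holds. Call $u$ \emph{heavy} if $\tilde d(u)>3D/2$. A heavy vertex has $d(u)>D$, and hence $d(u)\le2\tilde d(u)\le3d(u)$. Every other vertex has $d(u)\le3D$. Let $A_0$ and $B_0$ be the sets of non-heavy vertices in $A$ and $B$. We output the pieces
\[
 (\{u\},B,1,2\tilde d(u))\ \text{ for }u\in A\setminus A_0,\qquad
 (A_0,\{v\},2\tilde d(v),1)\ \text{ for }v\in B\setminus B_0,\qquad
 (A_0,B_0,3D,3D).
\]
They are balanced, they partition the edges, and their total capacity is at most $3m+3m+18m$.
\end{proof}

\subsection{Sparsification with signs}

Let $U$ and $V$ be disjoint vertex sets, and let $R\ge2$ and $J\ge0$ be integers. Form chains $U=U_0\supseteq U_1\supseteq\dots\supseteq U_J$ and $V=V_0\supseteq V_1\supseteq\dots\supseteq V_J$ by keeping each vertex independently with probability $1/R$ at each step. Each variable $F_{i,j}=R^{i+j}e(U_i,V_j)$ has mean $e(U,V)$, but its variance may be very large. The following combination has small variance in every graph.

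\begin{lem}\label{lem:signs}
Let $F=\sum_{i=0}^JF_{i,J-i}-\sum_{i=1}^JF_{i,J+1-i}$. Then $\E(F-e(U,V))^2\le2JR^{J+1}e(U,V)$.
\end{lem}
\begin{proof}
For $u\in U$, let $\Delta_i(u)=R^i\mathbf 1[u\in U_i]-R^{i+1}\mathbf 1[u\in U_{i+1}]$, and define $\Delta_j(v)$ likewise for $v\in V$. Telescoping first in $j$ and then in $i$, we find that
\[
 F_{0,0}-F=\sum_{i+j<J}\big(F_{i,j}-F_{i+1,j}-F_{i,j+1}+F_{i+1,j+1}\big)=\sum_{i+j<J}\ \sum_{uv}\Delta_i(u)\Delta_j(v),
\]
where $uv$ ranges over the edges with $u\in U$ and $v\in V$. For each vertex $u$, the $\Delta_i(u)$ are martingale differences with $\E\Delta_i(u)^2=R^{i+1}-R^i$, and different vertices are independent. So the products in the last sum are pairwise orthogonal. As $F_{0,0}=e(U,V)$, we obtain
\[
 \E(F-e(U,V))^2\le e(U,V)\sum_{i+j<J}R^{i+j+2}\le2JR^{J+1}e(U,V).\qedhere
\]
\end{proof}

\subsection{The Overall Algorithm}

Let $R=\lceil\eps^{-1/2}\rceil$, and let $c$ be a sufficiently large absolute constant.

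\begin{algo}{\Precise}{Given BIS access to an $n$-vertex graph $G$ and $1/n\le\eps\le e^{-\sqrt{\log n}}$, this algorithm $\eps$-approximates $e(G)$.}
\item\label{pc:rough} \emph{(Rough count)} Compute a rough count $\tilde m$ for $G$. If $\tilde m=0$, return $0$. Let $J\ge0$ be the least integer with $\tilde m\le R^{J+7}$.
\item\label{pc:list} \emph{(Reduce to small bipartite graphs)} Without making queries, form an expression $X=\sum_i\gamma_i\,e(A_i,B_i)$ as follows.
 \begin{enumerate}[label=\texttt{\alph*},itemsep=0pt]
 \item If $\tilde m\le R^5$, assign the vertices independently and uniformly to $t=\lceil R^{5/2}\rceil$ classes $A_1,\dots,A_t$. Let $B_i=A_{i+1}\cup\dots\cup A_t$ and $\gamma_i=1$.
 \item Otherwise, choose a uniformly random bipartition $(U,V)$ of the vertices, and let $X=2F$ with $F$ as in Lemma~\ref{lem:signs}.
 \end{enumerate}
\item\label{pc:pieces} \emph{(Split into pieces)} Apply Lemma~\ref{lem:pieces} to each pair $(A_i,B_i)$. Give each resulting piece the sign of $\gamma_i$, and a weight of $|\gamma_i|$ times its capacity. Let $\Gamma$ be the total weight. If $\Gamma=0$, return~$0$.
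\item\label{pc:sample} \emph{(Sample)} Choose a piece with probability proportional to its weight, apply Lemma~\ref{lem:unit} to it, and multiply the result by $\Gamma$ and by the sign of the piece. Return the average of $\lceil c\,\Gamma^2/(\eps\tilde m)^2\rceil$ independent such samples.
\end{algo}

\begin{lem}\label{lem:precise}
With probability at least $9/10$, \Precise{} returns an $\eps$-approximation to $e(G)$ and makes $O(\eps^{-2}\log^2n/\log^2(1/\eps))$ queries.
\end{lem}
\begin{proof}
Let $m=e(G)$. By the bounds on $\eps$, we have $R^4=\Theta(\eps^{-2})$ and $\log n=R^{o(1)}$. Step~\ref{pc:rough} makes $O(\log^2n)$ queries. Suppose that it succeeds, so that $m\le\tilde m\le2m$, and that $m\ge1$. Then $J+1=O(\log n/\log(1/\eps))$. We claim that
\begin{equation}\label{eq:list}
 \E|X-m|=o(\eps m),\qquad
 \E\sum_i|\gamma_i|\,e(A_i,B_i)=O((J+1)m),\qquad
 \E\sum_i\Big(1+\sqrt{e(A_i,B_i)}\Big)=O(R^{15/4}).
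\end{equation}
If $\tilde m\le R^5$, then $m-X$ is the number of edges inside classes, which has mean $m/t=o(\eps m)$. The second sum is at most $m$, and the third is at most $t+\sqrt{tm}=O(R^{15/4})$.

Now suppose $\tilde m>R^5$. The bipartition cuts edges pairwise independently with probability $1/2$, so $\E(2e(U,V)-m)^2=m=O(m^2R^{-5})$. If $J\ge1$, then $R^{J+6}<\tilde m$ by minimality. So in all cases, Lemma~\ref{lem:signs} gives $\E(X-m)^2=O((J+1)m^2R^{-5})=o(\eps^2m^2)$. The expression $X$ has $2J+1$ terms, and each satisfies $\E|\gamma_i|e(A_i,B_i)=m$ and $\E\,e(A_i,B_i)\le m/R^J\le R^7$. This proves~\eqref{eq:list}.

There are $O(n^2)$ pairs, so all applications of Lemma~\ref{lem:pieces} succeed with probability $1-o(1)$. By~\eqref{eq:list}, their expected cost is $O(R^{15/4}\log^2n)=o(\eps^{-2})$. By Markov's inequality, with probability at least $0.98$ all of the following hold: Steps~\ref{pc:rough}--\ref{pc:pieces} succeed using $O(\eps^{-2})$ queries, $|X-m|\le\eps m/2$, and $\Gamma=O((J+1)m)$. Condition on such an outcome. Each sample in Step~\ref{pc:sample} has mean $X$ and second moment $O(\Gamma^2)$. If $c$ is large enough, then by Chebyshev's inequality the average is within $\eps m/2$ of $X$ with probability at least $0.99$. There are $O(\eps^{-2}(J+1)^2)$ samples, each of expected cost $O(1)$, and a last application of Markov's inequality completes the proof.
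\end{proof}

\section{Lower Bounds}\label{sec:lower}

Throughout this section, the classes $V_1,\dots,V_k$ have size $N=\lfloor n/k\rfloor$; any remaining vertices are isolated. A \emph{cell} is an element of $V_1\times\dots\times V_k$, and an adjacency query asks whether a cell is an edge. We first deal with very small $\eps$ by a standard argument.

\begin{lem}\label{lem:dense}
For $\eps\le1/20$, every algorithm that $\eps$-approximates the number of edges makes $\Omega(\min\{n^k,\eps^{-2}\})$ box queries in the worst case.
\end{lem}
\begin{proof}
Decreasing $\eps$ only makes the task harder, so we may assume $\eps\ge100N^{-k/2}$. Make each cell an edge independently, with probability either $1/2$ or $1/2+4\eps$. By Chebyshev's inequality, the number of edges is within $\eps N^k/2$ of its mean with probability at least $0.99$. Since $(1+\eps)^2<(1-\eps)(1+7\eps)$, some event concerning the output has probabilities at least $1/5$ apart in the two cases.

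We may answer a query by inspecting its previously uninspected cells, one at a time, until it is known to contain an edge or none remain. In the first case this takes at most two inspections in expectation. By~\eqref{eq:kl} and the chain rule, $Q$ queries yield divergence $O(\eps^2Q)$. By Pinsker's inequality, $Q=\Omega(\eps^{-2})$.
\end{proof}

\subsection{The hard distributions}

Now suppose $n^{-1/30}\le\eps\le1/2$. Let $\delta$ be a parameter with $N^{-1/10}\le\delta\le10^{-4}2^{-k}\eps^2$, and put
\[
 \eta=20\eps,\qquad L=\Big\lfloor\frac{\lg N}{10k}\Big\rfloor,\qquad m_0=\frac{2^{kL}}\delta\le N^{1/5},\qquad\rho=\frac{m_0}{N^k}\le N^{-9/5}.
\]
A \emph{shape} is a vector $(\alpha_1,\dots,\alpha_k)=(2^{j_1},\dots,2^{j_k})/N$ with $j_1,\dots,j_{k-1}\in[L]$ and $j_1+\dots+j_k=kL$. There are $L^{k-1}$ shapes, and each satisfies $1/N\le\alpha_i\le1$ and $\prod_i\alpha_i=\delta\rho$. Form a random box $S_1\times\dots\times S_k$ by choosing a uniformly random shape and then putting each vertex of $V_i$ into $S_i$ independently with probability $\alpha_i$. Let $\mu$ be $1/\delta$ times the law of this box. The boxes containing any given cell then have total $\mu$-measure $\rho$.

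\begin{defn}\label{def:model}
Let $\theta\in\{1,1+\eta\}$. There are two kinds of \emph{objects}: for each cell there is a \emph{point}, of weight $\rho$, and for each box $O$ there is a \emph{block}, of weight $\theta\mu(O)$. Take a Poisson sample of objects. The edges of $G_\theta$ are the cells covered by at least one sampled object. We write $\nu(c)$ for the number of sampled points at the cell $c$.
\end{defn}

\begin{lem}\label{lem:concentration}
With probability at least $0.99$, we have $|e(G_\theta)-(1+\theta)m_0|\le\eps m_0$.
\end{lem}
\begin{proof}
Let $Y$ be the sum of the sizes of the sampled objects, so that $\E Y=(1+\theta)m_0$. For every shape we have $\E|S_i|^2\le2(\alpha_iN)^2$. Since $\theta\le11$ and $\delta m_0\ge1$, it follows that
\[
 \mathrm{Var}(Y)\le m_0+\frac\theta\delta\cdot2^k(\delta m_0)^2\le12\cdot2^k\delta m_0^2.
\]
So $|Y-\E Y|\le\eps m_0/2$ with probability at least $0.995$. The number of objects covering a given cell is Poisson with mean at most $12\rho$. Thus the non-negative variable $Y-e(G_\theta)$ has mean at most $N^k(12\rho)^2/2=o(\eps m_0)$, and the result follows by Markov's inequality.
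\end{proof}

A cell is \emph{explored} once it has been contained in a query of either kind, whatever the answer was. A box query is \emph{modest} if it contains at most $2/\rho$ previously unexplored cells.

\begin{lem}\label{lem:modest}
Suppose some randomised algorithm $\eps$-approximates the number of edges with at most $Q_0\ge1$ box queries and $Q'$ adjacency queries, and let $Q=40Q_0$. Then there is a deterministic decision tree $\mathcal T$ whose acceptance probabilities on $G_1$ and $G_{1+\eta}$ differ by at least $1/5$, and in which every branch has at most $Q'$ adjacency queries and at most $Q$ box queries, all of them modest.
\end{lem}
\begin{proof}
Consider a query $A_1\times\dots\times A_k$. Each slice $\{u\}\times A_2\times\dots\times A_k$ has at most $N^{k-1}\le1/\rho$ cells. So we can greedily group the slices into disjoint boxes, each with at most $2/\rho$ unexplored cells and all but the last with at least $1/\rho$. We answer the query by asking about these boxes in turn, stopping at the first one that contains an edge. The points in unexplored cells are independent of all earlier answers. Hence each box but the last contains an edge with conditional probability at least $1-1/e$, and we ask about at most two boxes in expectation.

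Stop the simulation if it is about to exceed $Q$ box queries or $Q'$ adjacency queries. On $G_\theta$, this has probability at most $1/20$. Accept if the output exceeds $(2+5\eps)m_0$. We have
\[
 (1+\eps)(2+\eps)<2+5\eps<(1-\eps)(2+19\eps).
\]
So by Lemma~\ref{lem:concentration}, we reject $G_1$ and accept $G_{1+\eta}$ with probability at least $2/3-0.01-0.05>3/5$ each. Some fixed choice of the random bits preserves the gap of $1/5$.
\end{proof}

In both of the following proofs, we describe an \emph{observer} who learns enough about the sampled objects to follow the computation of $\mathcal T$. Write $\mathcal D$ for the divergence between the laws of the observations for $\theta=1$ and for $\theta=1+\eta$, in this order. By Pinsker's inequality, $\mathcal D\ge2/25$. All expectations below are taken with $\theta=1$.

\subsection{Hypergraphs}

\begin{restated}{Theorem~\ref{thm:hyp}} \statehyp\end{restated}
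\begin{proof}
The upper bound is Lemma~\ref{lem:upper}. For $\eps<n^{-1/30}$, the lower bound follows from Lemma~\ref{lem:dense}. Otherwise, take $\delta=10^{-4}2^{-k}\eps^2$ and apply Lemma~\ref{lem:modest} with $Q'=0$. After each query, show the observer all sampled objects that meet it.

Consider a non-empty query $P=A_1\times\dots\times A_k$ with $f/\rho$ unexplored cells, so that $f\le2$. Let $\mu^*$ be the $\mu$-measure of the boxes that meet $P$ and contain no explored cell. Given the past, the newly shown objects form a Poisson sample. So by~\eqref{eq:kl}, this query contributes at most $\eta^2\mu^*$ to $\mathcal D$. If $f=0$ then $\mu^*=0$, so suppose $f>0$.

Fix a shape and let $z_i=\alpha_i|A_i|$. The product $v=\prod_iz_i=\delta\rho|P|$ does not depend on the shape, and $v\ge\delta f$. A random box of this shape meets $P$ with probability at most
\[
 \prod_i\min\{1,z_i\}\le\frac{v}{\max\{1,z_1,\dots,z_k\}}.
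\]
Given that it does, a uniformly random cell of the intersection is uniform in $P$, by symmetry. So the conditional probability that the intersection is wholly unexplored is at most $f/(\rho|P|)=\delta f/v$. Therefore
\[
 \mu^*\le\frac f{L^{k-1}}\sum_{\text{shapes}}\frac1{\max\{1,z_1,\dots,z_k\}}.
\]
If this maximum is at most $2^t$, then every $z_i$ lies in $[v2^{-(k-1)t},2^t]$. This holds for at most $(kt+\lg(2/(\delta f)))^{k-1}$ shapes. Summing over integers $t\ge0$ and using $f\le2$, we get
\[
 \mu^*=O\Big(\frac{f\,\lg^{k-1}(2/(\delta f))}{L^{k-1}}\Big)=O\Big(\Big(\frac{\log(1/\eps)}{\log n}\Big)^{k-1}\Big).
\]
By the chain rule, $2/25\le\mathcal D=O(\eps^2Q(\log(1/\eps)/\log n)^{k-1})$, as required.
\end{proof}

\subsection{Bipartite graphs}

For $k=2$ the last proof loses a factor of up to $\log(1/\eps)$, because the observer is told about each block as soon as it is touched. We now withhold this information until the block is touched a second time. Throughout this subsection, take
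\[
 k=2,\qquad w=\lceil2\lg(L/\eps)\rceil,\qquad\delta=2^{-w}\le\eps^2/L^2,\qquad Q'=\lfloor n^{5/4}\rfloor,
\]
and let $\mathcal T$ and $Q$ be as in Lemma~\ref{lem:modest}. This value of $\delta$ is admissible for large $n$, and $\rho Q'\sqrt N\le1$. We view the cells as an $N\times N$ array with rows $V_1$ and columns $V_2$. We write the shapes as $(\alpha_j,\beta_j)=(2^j,2^{2L-j})/N$ for $j\in[L]$.

List the explored cells as $c_1,c_2,\dots$, ordered by the first query that contains them, and lexicographically within a query. Let $X_t=\{c_1,\dots,c_t\}$, and let $X$ be the final set of explored cells. On every branch of $\mathcal T$ we have
\begin{equation}\label{eq:area}
 \rho|X|\le2Q+\rho Q'\le3Q.
\end{equation}
Let $r(c_t)$ and $r'(c_t)$ be the numbers of cells of $X_t$ in the row and column of $c_t$, respectively. Let $\bar r(c_t)$ and $\bar r'(c_t)$ be the corresponding numbers for $X$. For all $t$ and all $t'<t$, define
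\[
 g_t=\rho^{-1}\mu\{O:O\cap X_t=\{c_t\}\},\qquad g_{t',t}=\rho^{-1}\mu\{O:O\cap X_t=\{c_{t'},c_t\}\}.
\]
The two terms in the next lemma are the two sources of information described in Section~\ref{sec:techniques}.

\begin{lem}\label{lem:observer}
We have
\[
 \frac2{25}\le\eta^2\,\E\Big(\rho\sum_tg_t^2+12\sum_{t'<t}\nu(c_{t'})\,g_{t',t}\Big).
\]
\end{lem}
\begin{proof}
At step $t$, the observer is told the following.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item The number of sampled objects that contain $c_t$ and avoid $X_{t-1}$. These objects are numbered in random order, and are now said to be \emph{pending at $c_t$}. Their kinds are not disclosed.
\item For each object pending at an earlier cell, whether it contains $c_t$. If it does, then it is revealed completely and is no longer pending.
\end{enumerate}
An object containing $c_t$ is covered by (a) or (b), or has been revealed already. So the observer knows whether $c_t$ is an edge, can follow $\mathcal T$, and knows $c_{t+1}$ after step $t$. Points are never revealed.

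By induction on $t$, the following holds conditioned on the observations before step $t$. The sampled objects that avoid $X_{t-1}$ form a Poisson sample with the original weights. The pending objects are independent of these and of each other. An object pending at $c$ has law proportional to weight on $\{O:O\cap X_{t-1}=\{c\}\}$. Indeed, (a) conditions on the size of one part of a Poisson sample, and (b) conditions on each pending object separately. In particular, the items learnt at step $t$ are conditionally independent, so their divergences add.

The number in (a) is Poisson with mean $\rho(1+\theta g_t)$. By~\eqref{eq:kl}, it contributes at most $\eta^2\rho g_t^2$.

For (b), consider an object pending at $c_{t'}$. Let $y=\rho^{-1}\mu\{O:O\cap X_{t-1}=\{c_{t'}\}\}$, so that $g_{t',t}\le y\le1$. The object contains $c_t$ with probability $p_\theta=\theta g_{t',t}/(1+\theta y)$. Given that it does, it is a block, and its law does not depend on $\theta$. We have $p_1\le p_{1+\eta}\le(1+\eta)p_1$, and $p_{1+\eta}\le11/12$ because $\eta\le10$. By~\eqref{eq:kl}, the object contributes at most
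\[
 12\eta^2p_1=12\eta^2g_{t',t}\cdot\frac1{1+y}.
\]
When $\theta=1$, the last factor is the conditional probability that the object is a point. The number of points pending at $c_{t'}$ is $\nu(c_{t'})$, and $g_{t',t}$ is known before step $t$. The result now follows from the chain rule and $\mathcal D\ge2/25$.
\end{proof}

\begin{lem}\label{lem:first}
On every branch of $\mathcal T$, we have $\rho\sum_tg_t^2=O(Qw^2/L^2+Q/L)$.
\end{lem}
\begin{proof}
Write $r=r(c_t)$ and $r'=r'(c_t)$. A box counted by $g_t$ contains $c_t$, and avoids the other cells of $X_t$ in its row and column. Using $r\beta(1-\beta)^{r-1}\le1$, we obtain
\[
 g_t\le\frac1L\sum_{j=1}^L(1-\beta_j)^{r-1}(1-\alpha_j)^{r'-1}
 \le\frac1L\sum_{j=1}^L\min\Big\{1,\frac1{\beta_jr}\Big\}\min\Big\{1,\frac1{\alpha_jr'}\Big\}.
\]
In particular $g_t\le1$. Call $c_t$ \emph{exceptional} if $rr'<\delta/\rho$. If it is not, then $(\beta_jr)(\alpha_jr')\ge\delta^2$ for all $j$. The terms with $\beta_jr\ge1$ sum to at most $2$, as do those with $\alpha_jr'\ge1$. Every other term has $\delta^2<\beta_jr<1$, so there are at most $2w$ of them. Hence $g_t\le6w/L$.

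Suppose $c_t$ is first explored by a box query, and lies in the $i$th row and $i'$th column of that box. Then $r\ge i'$ and $r'\ge i$. There are at most $(\delta/\rho)(1+\log N)$ pairs $(i,i')\in[N]^2$ with $ii'<\delta/\rho$, and this bounds the number of exceptional cells first explored by each box query. Using~\eqref{eq:area}, we conclude that
\[
 \rho\sum_tg_t^2\le3Q(6w/L)^2+Q\delta(1+\log N)+\rho Q'.
\]
The result follows since $\delta\le L^{-2}$ and $\rho Q'\le N^{-1/2}$.
\end{proof}

To touch a block for a second time, the algorithm would like to concentrate its search on the rows and columns in which it has already met an edge. The next lemma says that $Q$ answers are not enough to do this very well.

\begin{lem}\label{lem:bits}
Let $Z=\sum_{c\in X}\nu(c)\log(\bar r(c)/r(c))$. Then $\E Z\le10Q$. The same holds with $r'$ and $\bar r'$ in place of $r$ and $\bar r$.
\end{lem}
\begin{proof}
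Condition on the sampled blocks. For each $\sigma\in\{0,1\}^Q$, consider the run of $\mathcal T$ in which the answers to box queries are read from $\sigma$, while adjacency queries are answered truthfully. Let $Z_\sigma$ be the value of the sum for this run. One of these runs is the true one, so $e^{Z/2}\le\sum_\sigma e^{Z_\sigma/2}$.

Fix $\sigma$. Expose $\nu(c)$ whenever a cell $c$ first receives an adjacency query, and let $W$ be the sum of the exposed values. Then $W$ is stochastically dominated by a Poisson variable with mean $\rho Q'$. The exposed values determine the run, and conditioned on them, all other values $\nu(c)$ are still independent and Poisson with mean $\rho$. Since $1\le\bar r(c)/r(c)\le N$, the conditional expectation of $e^{Z_\sigma/2}$ is at most
\[
 N^{W/2}\exp\Big(\rho\sum_{c\in X}\Big(\sqrt{\bar r(c)/r(c)}-1\Big)\Big).
\]
In a row with $b$ explored cells, $r$ takes each of the values $1,\dots,b$ once, and $\sum_{r=1}^b\sqrt{b/r}\le2b$. So the sum over $X$ is at most $|X|$, and by~\eqref{eq:area} the exponential is at most $e^{3Q}$. Moreover, $\E N^{W/2}\le\exp(\rho Q'\sqrt N)\le e$. Hence $\E e^{Z/2}\le2^Qe^{3Q+1}\le e^{5Q}$, and Jensen's inequality gives $\E Z\le10Q$. The proof for columns is the same.
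\end{proof}

\begin{lem}\label{lem:second}
We have $\E\sum_{t'<t}\nu(c_{t'})g_{t',t}\le200Q/L+9\delta Q^2$.
\end{lem}
\begin{proof}
Suppose first that $c_{t'}$ and $c_t$ share a row, and let $r=r(c_t)\ge2$. A box counted by $g_{t',t}$ contains both cells and avoids the other $r-2$ cells of $X_t$ in that row. Hence
\[
 g_{t',t}\le\frac1L\sum_{j=1}^L\beta_j(1-\beta_j)^{r-2}.
\]
The terms with $\beta_j\le1/r$ sum to at most $2/r$. Since $\binom r2\beta^2(1-\beta)^{r-2}\le1$, each other term is at most $4/(r^2\beta_j)$, and so these sum to at most $8/r$. Thus $g_{t',t}\le10/(Lr(c_t))$. Summing over all later cells $c_t$ in the row of $c_{t'}$ gives at most $(10/L)\log(\bar r(c_{t'})/r(c_{t'}))$. By Lemma~\ref{lem:bits}, pairs in a common row therefore contribute at most $100Q/L$ in expectation. The same holds for pairs in a common column.

If $c_{t'}$ and $c_t$ share neither a row nor a column, then a random box contains both with probability $(\delta\rho)^2$, so $g_{t',t}\le\delta\rho$. By~\eqref{eq:area}, such pairs contribute at most $3\delta Q\sum_{c\in X}\nu(c)$. Each cell $c_t$ is chosen before anything that depends on $\nu(c_t)$ is observed, so $\E\sum_{c\in X}\nu(c)=\rho\,\E|X|\le3Q$.
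\end{proof}

\begin{restated}{Theorem~\ref{thm:lower}} \statelower\end{restated}
\begin{proof}
Apply Lemma~\ref{lem:modest} to the algorithm, and recall that $L=\Theta(\log n)$. If $Q\ge\eps^{-2}L$ we are done, so suppose not. Then $\delta Q\le1/L$, and Lemmas~\ref{lem:observer}, \ref{lem:first} and~\ref{lem:second} give
\[
 1=O\Big(\eps^2Q\Big(\frac{w^2}{L^2}+\frac1L\Big)\Big).
\]
Since $w^2=O(\log^2(1/\eps)+\log^2L)=O(\log^2(1/\eps)+L)$, the result follows.
\end{proof}

We now have all the ingredients of our main result.

\begin{restated}{Theorem~\ref{thm:main}} \statemain\end{restated}
\begin{proof}
We begin with the upper bound. If $\eps<1/n$, then all three terms are $\Omega(n^2)$, and we query every pair of vertices. If $1/n\le\eps\le e^{-\sqrt{\log n}}$, then the third term is the smallest, and we run \Precise, aborting if it exceeds the bound of Lemma~\ref{lem:precise}. For larger $\eps$, the second term is the smallest, and we use Lemma~\ref{lem:upper}.

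For $\eps\ge n^{-1/30}$, the lower bound follows from Theorem~\ref{thm:lower}. For smaller $\eps$, the minimum is at most $\min\{n^2,900\eps^{-2}\}$, and it follows from Lemma~\ref{lem:dense}.
\end{proof}

\section{Applications for polynomial-time problems}\label{sec:apps}

\begin{restated}{Corollary~\ref{cor:apps}} \stateapps\end{restated}
\begin{proof}
We use the bipartite graphs of~\cite[Section~5]{DL}. For OV, the vertex classes are the two lists, and orthogonal vectors are adjacent. For 3SUM on sets $A$, $B$ and $C$, the classes are $A$ and $B$, and $a$ is adjacent to $b$ if $a+b\in C$. For NWT with parts $A$, $B$ and $C$, the classes are $A$ and the set of edges between $B$ and $C$, and a vertex is adjacent to an edge if together they form a negative triangle. In each case the edges are in bijection with the witnesses, and the number of vertices is $O(n^2)$ and at most linear in the size of the input. Moreover, each independence query is an instance of the decision problem, obtained in linear time by deleting part of the input.

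Run the algorithm of Theorem~\ref{thm:algo}, which by its proof fails with probability at most $1/10+o(1)$. It makes $Q=O(\eps^{-2}\log n)$ queries and takes time $O(QT)$ apart from answering them. If the decision algorithm is deterministic, we answer each query with one call. Otherwise we take the majority of $O(\log Q)$ calls, so that with probability at least $0.99$ every answer is correct.
\end{proof}

\end{document}
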